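\documentclass{amsart}
\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide, hyperref}

\title[Graphs of deformed permutahedra and hypergraphic posets]{Graphs of deformed permutahedra and \\ intervals of hypergraphic posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sphere}{\mathbb{S}}
\renewcommand{\b}[1]{{\boldsymbol{#1}}}
\renewcommand{\c}[1]{{\mathcal{#1}}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\simplex}{\triangle}
\newcommand{\ASour}{\mathcal{AS}}
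\newcommand{\Orn}{\mathcal{O}}
\newcommand{\AOrn}{\mathcal{AO}}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\para}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textsl{#1}}}

\begin{document}

\begin{abstract}
We prove that hypergraphic polytopes and quotientopes are determined by their graphs.
More generally, call a deformed permutahedron upright if none of its $2$-faces is a negative triangle or a negative trapezoid.
We show that any isomorphism between the graphs of two upright deformed permutahedra extends to their face lattices.
In contrast, there is no~$k$ such that all deformed permutahedra are determined by their $k$-skeleta.
We then determine the homotopy type of every open interval of every hypergraphic poset.
These intervals are spheres or contractible for building sets and for path hypergraphs of increasing directed graphs, while in general they realize all finite simplicial complexes up to iterated suspension.
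As an application, the Hasse diagram of the ornamentation lattice of an increasing tree is the graph of an upright deformed permutahedron if and only if the tree is unstarred, and this polytope is then combinatorially unique.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Many posets of algebraic combinatorics arise by orienting the graph of a deformed permutahedron.
Examples include the weak order and its lattice quotients~\cite{Reading, PilaudSantos}, acyclic reorientation posets~\cite{Pilaud}, and hypergraphic posets~\cite{BergeronPilaud}.
Abram, Bastidas, G\'elinas, Pilaud and Sack~\cite{ABGPS} recently added the ornamentation lattices of unstarred trees to this list.
Such a realization only uses the vertices and edges of the polytope.
This raises the two questions studied here: does the graph remember the other faces, and how do these faces appear in the poset?
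Both questions are well understood for zonotopes and have been studied for simple polytopes, but hypergraphic polytopes are in general neither.

\para{Hypergraphic polytopes and hypergraphic posets.}
A \defn{deformed permutahedron}~\cite{Postnikov} is a polytope in~$\R^n$ whose normal fan coarsens the braid fan.
For~$H \subseteq [n]$, let~$\simplex_H$ be the convex hull of the basis vectors~$\b{e}_h$ with~$h \in H$.
A hypergraph~$\HH$ on~$[n]$ defines the \defn{hypergraphic polytope}~$\simplex_\HH := \sum_{H \in \HH} \simplex_H$.
Graphical zonotopes, nestohedra, multiplihedra and constrainahedra are all of this form, see~\cite{BBM, BGPPST}.
The vertices of~$\simplex_\HH$ correspond to the \defn{acyclic sourcings} of~$\HH$, that is, to the maps~$S$ sending each~$H \in \HH$ to its first element in some fixed permutation of~$[n]$.
The \defn{hypergraphic poset}~$\ASour(\HH)$ orders them componentwise.
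G\'elinas~\cite{Gelinas} showed that it is the transitive closure of a linear orientation of the graph of~$\simplex_\HH$.

\para{Reconstruction from the graph.}
The graph of a polytope does not even determine its dimension, and few large classes are known within which it determines the face lattice.
The classical ones are the simple polytopes, by a theorem of Blind and Mani-Levitska~\cite{BlindMani, Kalai}, and the zonotopes, by a theorem of Bj\"orner, Edelman and Ziegler~\cite{BEZ}.
The closest recent result is that of Pineda-Villavicencio and Schr\"oter~\cite{PVS} for matroid polytopes.

\para{Topology of intervals.}
An open interval of the weak order is a homotopy sphere if it comes from a face of the permutahedron, and is contractible otherwise~\cite{Bjorner84}.
Edelman and Walker~\cite{EdelmanWalker} proved the same for posets of regions of hyperplane arrangements, and similar results hold for the Tamari lattice~\cite{BjornerWachs} and the other lattice quotients of the weak order~\cite{Reading}.
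Hersh~\cite{Hersh} showed that all open intervals are spheres or contractible under three hypotheses: the polytope is simple, its oriented graph is a Hasse diagram, and the poset is a lattice.
See~\cite{BarnardMcConville, Dao} for graph associahedra and nestohedra.
Each of these three hypotheses can fail for hypergraphic polytopes.

\para{Main results and overview.}
We call a deformed permutahedron \defn{upright} if none of its $2$-faces has the normal fan of a negative triangle~$-\simplex_{abc}$ or of a negative trapezoid~$-\simplex_{abc} + \simplex_{ab}$.
In Section~\ref{sec:upright}, we check that this class contains all hypergraphic polytopes and all quotientopes, and that it is closed under Minkowski sums.
Our main result is proved in Section~\ref{sec:reconstruction}.

\begin{theorem}
\label{thm:main1}
Any isomorphism between the graphs of two upright deformed permutahedra extends to an isomorphism of their face lattices.
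In particular, this holds for hypergraphic polytopes and for quotientopes.
\end{theorem}

Here the graphs are abstract undirected graphs: neither the dimension, nor the ambient space, nor the edge directions are given.
The proof describes the faces explicitly (Propositions~\ref{prop:twoFaces} and~\ref{prop:higherFaces}).
The theorem does not extend to all deformed permutahedra, even if more faces are given.
Namely, a cube is a graphical zonotope, and we have the following analogue of the neighborly cubical polytopes of~\cite{JoswigZiegler}.

\begin{theorem}
\label{thm:main2}
For any~$k \ge 1$, some deformed permutahedron of dimension less than~$4k+4$ has the same $k$-skeleton as the cube of dimension~$4k+4$.
\end{theorem}

In Section~\ref{sec:intervals}, we turn to the poset.
Each face~$F$ of~$\simplex_\HH$ has a smallest vertex~$\min F$ and a largest vertex~$\max F$ in~$\ASour(\HH)$.
For~$S < T$, let~$\Phi(S,T)$ be the set of faces~$F$ with~$\min F = S$ and~$\max F = T$, ordered by inclusion.
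We write~$*$ for the topological join, and regard the empty space as the sphere~$\sphere^{-1}$.

\begin{theorem}
\label{thm:main3}
Let~$\HH$ be any hypergraph and let~$S < T$ in~$\ASour(\HH)$.
If~$\Phi(S,T)$ is empty, then the open interval~$(S,T)$ is contractible.
Otherwise, $\Phi(S,T)$ has a smallest element~$F_0$, and
\[
(S,T) \simeq \sphere^{\dim F_0 - 2} * \big( \Phi(S,T) \ssm \{F_0\} \big).
\]
In both cases, the M\"obius function is given by~$\mu(S,T) = \sum_{F \in \Phi(S,T)} (-1)^{\dim F}$.
\end{theorem}

\begin{corollary}
\label{coro:main4}
\begin{enumerate}
\item If the graph of~$\simplex_\HH$ is the Hasse diagram of~$\ASour(\HH)$, then the vertex set of each face is an interval. Moreover, $(S,T) \simeq \sphere^{\dim F - 2}$ if~$[S,T]$ is the vertex set of a face~$F$, and~$(S,T)$ is contractible otherwise.
\item If~$\HH$ is a building set, then every open interval of~$\ASour(\HH)$ is contractible or homotopy equivalent to a sphere.
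\item For any finite simplicial complex~$\Gamma$, an iterated suspension of~$\Gamma$ is homotopy equivalent to an open interval of~$\ASour(\HH)$, for some~$\HH$ with hyperedges of size at most~$3$.
\end{enumerate}
\end{corollary}

For hypergraphic polytopes, the Hasse diagram hypothesis of~\cite{Hersh} thus suffices on its own, and for nestohedra no hypothesis is needed.

Finally, in Section~\ref{sec:ornamentations}, we return to the objects of~\cite{ABGPS}.
The second statement below shows that their realization theorem, which answered a question of~\cite{DefantSack}, is optimal among upright deformed permutahedra.

\begin{corollary}
\label{coro:main5}
Let~$D$ be an increasing directed graph with path hypergraph~$\PP(D)$.
\begin{enumerate}
\item The Hasse diagram of the acyclic ornamentation poset~$\AOrn(D)$ is the graph of~$\simplex_{\PP(D)}$, and the faces of~$\simplex_{\PP(D)}$ are exactly the intervals of~$\AOrn(D)$ with nonzero M\"obius function.
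\item If~$D$ is a tree, then the undirected Hasse diagram of the ornamentation lattice~$\Orn(D)$ is the graph of an upright deformed permutahedron if and only if~$D$ is unstarred. Any such polytope is combinatorially equivalent to~$\simplex_{\PP(D)}$.
\end{enumerate}
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Upright deformed permutahedra}
\label{sec:upright}

We first recall some standard tools (Section~\ref{subsec:vertexPosets}), then describe the $2$-faces of deformed permutahedra (Section~\ref{subsec:corners}), and finally discuss uprightness (Section~\ref{subsec:upright}).

\subsection{Normal fans and vertex posets}
\label{subsec:vertexPosets}

All faces in this paper are nonempty, and the topology of a poset is that of its order complex.
Given a polytope~$P \subset \R^n$ and~$\b{x} \in \R^n$, we denote by~$F_\b{x}$ the face of~$P$ minimizing~$\langle \b{x}, \cdot \rangle$.
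Note that~$F_\b{y} \subseteq F_\b{x}$ for all~$\b{y}$ close enough to~$\b{x}$.

\begin{lemma}
\label{lem:dictionary}
Any set~$\c{F}$ of faces of~$P$, ordered by inclusion, is homotopy equivalent to the space~$X(\c{F}) := \set{\b{x} \in \R^n}{F_\b{x} \in \c{F}}$.
\end{lemma}

\begin{proof}
If~$P \in \c{F}$, both are cones.
Otherwise, up to lineality and scaling, $X(\c{F})$ is a union of open faces in the boundary of the polar of~$P$.
In the barycentric subdivision, it deformation retracts onto the subcomplex induced by~$\c{F}$, by letting all other barycentric coordinates decrease to zero.
\end{proof}

Assume now that~$P$ is a deformed permutahedron.
We use the following facts from~\cite[Sect.~3]{PRW}.
\begin{itemize}
\item The normal cone of a face~$F$ is~$\set{\b{x}}{x_a \le x_b \text{ for all } a \preccurlyeq_F b}$ for a unique preposet~$\preccurlyeq_F$ on~$[n]$, whose equivalence classes are the \defn{blocks} of~$F$. A vector is parallel to~$F$ if and only if its coordinates sum to zero on each block.
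\item For a vertex~$v$, this preposet is a poset~$\prec_v$. Each permutation~$\sigma$ of~$[n]$, written as a word, is a linear extension of~$\prec_v$ for exactly one vertex~$v =: v(\sigma)$. The vertices of~$F_\b{x}$ are the~$v(\sigma)$ such that~$\sigma$ \defn{sorts}~$\b{x}$, meaning that~$x_{\sigma_1} \le \dots \le x_{\sigma_n}$.
\item The edges at~$v$ correspond to the cover relations~$a \lessdot b$ of~$\prec_v$. The other endpoint is~$v' = v + \lambda(\b{e}_b - \b{e}_a)$ with~$\lambda > 0$, and~$b \lessdot a$ at~$v'$. We say that~$v'$ is obtained from~$v$ by the \defn{step}~$a \to b$, with \defn{tail}~$a$ and \defn{head}~$b$.
\item The preposet of the smallest face containing some edges at~$v$ is generated by~$\prec_v$ and the reverses of the corresponding cover relations.
\end{itemize}

Consider a step~$a \to b$ from~$v$ to~$v'$.
An element~$y \notin \{a,b\}$ is \defn{below} this step if~$y \prec_v b$, and \defn{above} it if~$a \prec_v y$.
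No element is both.

\begin{lemma}
\label{lem:transport}
For a step~$a \to b$ from~$v$ to~$v'$ and~$y, z \notin \{a,b\}$,
\begin{itemize}
\item[(T1)] if~$y$ is below the step then~$y \prec_{v'} a$, and if~$y$ is above the step then~$b \prec_{v'} y$,
\item[(T2)] if~$y \prec_v z$, and~$y$ is above or~$z$ is below the step, then~$y \prec_{v'} z$.
\end{itemize}
\end{lemma}

\begin{proof}
The preposet of the edge~$vv'$ is obtained by merging~$a$ and~$b$, either in~$\prec_v$ or in~$\prec_{v'}$.
This gives~(T1).
Outside of~$\{a,b\}$, the merge only creates relations from an element below the step to an element above it.
This gives~(T2).
\end{proof}

\subsection{Corners and $2$-faces}
\label{subsec:corners}

A \defn{corner} is a path with two edges in the graph of~$P$.
It lies in at most one $2$-face, and it is given by two cover relations at its middle vertex.

\begin{definition}
A corner is
\begin{itemize}
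\item a \defn{V-corner} if it has the form~$a \lessdot b$, $a \lessdot c$, and a \defn{$\Lambda$-corner} if it has the form~$a \lessdot c$, $b \lessdot c$,
\item a \defn{chain} if it has the form~$a \lessdot b \lessdot c$,
\item \defn{disjoint} if it has the form~$a \lessdot b$, $c \lessdot d$ with~$a,b,c,d$ distinct.
\end{itemize}
The V-corners and $\Lambda$-corners are called \defn{acute}.
A disjoint corner is \defn{crossing} if~$a \prec d$ and~$c \prec b$.
\end{definition}

A $2$-face either has two blocks of size~$2$, in which case it is a rectangle, or one block of size~$3$, all other blocks being singletons.
If this block is~$\{1,2,3\}$, then each of the six words
\[
123, \quad 213, \quad 231, \quad 321, \quad 312, \quad 132
\]
\defn{selects} the vertex of the face whose poset it extends on the block, and these vertices come in cyclic order.
A vertex is selected by one word if its corner in the face is a chain, and by two cyclically consecutive words if this corner is acute.
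Thus a hexagon has no acute corner, and a pentagon has exactly one.

\begin{lemma}
\label{lem:corners}
An acute corner lies in a $2$-face. A disjoint corner which is not crossing lies in a rectangular $2$-face.
\end{lemma}

\begin{proof}
In both cases, adding the reverses of the two cover relations yields a preposet with~$n-2$ blocks.
Indeed, the three elements of an acute corner form an order convex set.
For a disjoint corner, $\{a,b\}$ and~$\{c,d\}$ are order convex, and they get merged only if~$a \prec d$ and~$c \prec b$.
\end{proof}

\subsection{Uprightness}
\label{subsec:upright}

A $2$-face with block~$\{a,b,c\}$ has $\Lambda$-corners with tops~$a$ and~$b$ exactly when it has the normal fan of~$-\simplex_{abc}$ or of~$-\simplex_{abc} + \simplex_{ab}$.
We can thus restate our main definition.

\begin{definition}
A deformed permutahedron is \defn{upright} if each of its $2$-faces has at most one $\Lambda$-corner.
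\end{definition}

Recall that a \defn{quotientope}~\cite{PilaudSantos} is a deformed permutahedron for which the fibers of~$\sigma \mapsto v(\sigma)$ are the classes of a lattice congruence of the weak order.

\begin{proposition}
\label{prop:examples}
Minkowski sums of upright deformed permutahedra are upright.
Hypergraphic polytopes and quotientopes are upright.
\end{proposition}

\begin{proof}
Suppose that a $2$-face~$\sum_j G_j$ of a sum has block~$\{a,b,c\}$ and $\Lambda$-corners with tops~$a$ and~$b$.
In each~$G_j$, the words~$bca$ and~$cba$ select the same vertex, and so do~$acb$ and~$cab$.
If the summands are upright, each~$G_j$ is therefore a point or a segment parallel to~$\b{e}_a - \b{e}_b$, a contradiction.
As the simplices~$\simplex_H$ have no $\Lambda$-corner, hypergraphic polytopes are upright.

In a quotientope, a $2$-face with a block of size~$3$ comes from a hexagonal interval of the weak order, on which the congruence has at least three classes.
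Such a congruence of the hexagon can only contract its two middle edges.
These edges are opposite, so at most one of them yields a $\Lambda$-corner.
\end{proof}

Uprightness provides a third rule to complement Lemma~\ref{lem:transport}.

\begin{lemma}
\label{lem:transportUpright}
If~$P$ is upright, then for a step~$a \to b$ from~$v$ to~$v'$ and~$y \notin \{a,b\}$,
\begin{itemize}
\item[(T3)] if~$y \prec_v b$ and~$y \not\prec_v a$, then~$y \prec_{v'} b$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose~$c$ with~$y \preccurlyeq c \lessdot b$ at~$v$.
Then~$c \ne a$, and the $\Lambda$-corner~$a \lessdot b$, $c \lessdot b$ lies in a $2$-face with block~$\{a,b,c\}$.
At~$v'$, we have~$b \lessdot a$, and~$c \prec a$ by~(T1).
The corner of this face at~$v'$ is not a $\Lambda$-corner, so it is the chain~$c \lessdot b \lessdot a$.
Finally, $y \preccurlyeq_{v'} c$ by~(T2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

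\section{Reconstruction from the graph}
\label{sec:reconstruction}

We show that a condition on $2$-faces forces an induced subcomplex to be contractible (Section~\ref{subsec:closed}).
We use this first to recognize the $2$-faces (Section~\ref{subsec:twoFaces}) and then all other faces (Section~\ref{subsec:higherFaces}).
We conclude with the proof of Theorem~\ref{thm:main2} (Section~\ref{subsec:cubes}).

\subsection{Closed sets}
\label{subsec:closed}

Let~$P$ be a deformed permutahedron.
For a set~$Z$ of vertices, let~$\c{K}(Z)$ be the complex of faces of~$P$ with all vertices in~$Z$.
We call~$Z$ \defn{connected} if it induces a nonempty connected subgraph.

\begin{definition}
A \defn{half-turn} of a rectangular $2$-face is any of its corners.
A \defn{half-turn} of a $2$-face with a block of size~$3$ is the path through the vertices selected by~$abc$, $bac$, $bca$, $cba$, for some labeling~$a,b,c$ of the block.
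A set~$Z$ of vertices is \defn{closed} if any $2$-face having a half-turn in~$Z$ belongs to~$\c{K}(Z)$.
\end{definition}

\begin{remark}
\label{rem:halfTurn}
If~$P$ is upright, then each half-turn contains a corner.
Otherwise, $abc$ and~$bac$ would select the same vertex, and so would~$bca$ and~$cba$, giving two $\Lambda$-corners.
\end{remark}

\begin{proposition}
\label{prop:closed}
If~$Z$ is connected and closed, then~$\c{K}(Z)$ is contractible.
\end{proposition}

\begin{proof}
Let~$\c{W} := \set{\sigma}{v(\sigma) \in Z}$.
This set of words has the following properties, where~$A,B,C$ stand for arbitrary words.
\begin{enumerate}[(i)]
\item $\c{W}$ is nonempty and connected under transpositions of adjacent letters.
\item If three of the words~$AabBcdC$, $AbaBcdC$, $AabBdcC$, $AbaBdcC$ are in~$\c{W}$, so is the fourth.
\item If~$AabcB$, $AbacB$, $AbcaB$, $AcbaB$ are in~$\c{W}$, so are~$AacbB$ and~$AcabB$.
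\end{enumerate}
Property~(i) holds since the linear extensions of a poset are connected, and each edge of~$P$ is the image of an adjacent transposition.
In~(ii) and~(iii), the four or six words map onto the vertices of a face of dimension at most~$2$.
If it is a $2$-face, the given words cover a half-turn.
If it is a vertex or an edge, they already cover all of its vertices.

Let~$X$ be the set of vectors~$\b{x}$ such that all words sorting~$\b{x}$ are in~$\c{W}$.
As~$X = X(\c{K}(Z))$, it suffices by Lemma~\ref{lem:dictionary} to prove that~(i), (ii) and~(iii) force~$X$ to be contractible.
We use induction on the number of letters, the case of one letter being trivial.

Let~$c$ be the first letter of some word of~$\c{W}$.
Call a word of~$\c{W}$ \emph{good} if it remains in~$\c{W}$ when~$c$ is moved any number of positions to the left.
There is a good word, and we claim that all words of~$\c{W}$ are good.
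By~(i), it is enough to consider~$\sigma' \in \c{W}$ differing from a good word~$\sigma$ by an adjacent transposition.
If this transposition involves~$c$, then~$\sigma'$ is clearly good.
Otherwise, a factor~$ba$ of~$\sigma$ is replaced by~$ab$ in~$\sigma'$, and we move~$c$ to the left in both words simultaneously.
The first word always stays in~$\c{W}$.
The second stays in~$\c{W}$ by~(ii) when~$c$ passes a letter other than~$a$ and~$b$, and by~(iii) when~$c$ passes these two letters.
This proves the claim.

It follows that~$X$ is stable under decreasing the coordinate~$x_c$.
Hence~$X$ deformation retracts onto its part where~$x_c \le x_y - 1$ for all~$y \ne c$.
This part is homeomorphic to the product of a half-line with the space associated to~$\c{W}' := \set{\tau}{c\tau \in \c{W}}$.
The set~$\c{W}'$ inherits~(ii) and~(iii).
It satisfies~(i) since, by the claim, it is the image of~$\c{W}$ under deletion of~$c$.
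We conclude by induction.
\end{proof}

The possibility of moving a first letter to the left, on which this proof rests, is familiar from the basic words of antimatroids~\cite{KLS}.

\subsection{Two-dimensional faces}
\label{subsec:twoFaces}

Until the end of Section~\ref{subsec:higherFaces}, $P$ is upright.

\begin{lemma}
\label{lem:commonNeighbor}
If two distinct vertices~$p,q$ of a $2$-face~$F$ have a common neighbor~$r \notin F$, then they are adjacent.
\end{lemma}

\begin{proof}
Let~$a \to b$ and~$d \to c$ be the steps from~$p$ and from~$q$ to~$r$.
Both join distinct blocks of~$F$.
As~$q-p$ is parallel to~$F$, the elements~$a,d$ lie in one block, and~$b,c$ in another.

If~$a = d$ or~$b = c$, the corner~$p,r,q$ is acute, so it lies in a $2$-face~$G$.
Then~$F \cap G$ is a proper face of~$G$ containing~$p$ and~$q$, hence an edge.

Otherwise, $F$ is a rectangle and~$q-p$ is a positive multiple of~$\b{e}_d - \b{e}_a + \b{e}_b - \b{e}_c$.
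Thus~$c \lessdot b$ at~$p$ and~$b \lessdot c$ at~$q$.
By~(T3), the step from~$p$ gives~$c \prec_r b$, while the step from~$q$ gives~$b \prec_r c$, a contradiction.
\end{proof}

The next statement recognizes successively the triangles, quadrilaterals, pentagons and hexagons.

\begin{proposition}
\label{prop:twoFaces}
A cycle~$C$ of length~$\ell$ in the graph of~$P$ bounds a $2$-face if and only if~$C$ is induced, $\ell \le 6$, and no corner of~$C$ lies in a $2$-face with fewer than~$\ell$ vertices.
\end{proposition}

\begin{proof}
The conditions are clearly necessary, so assume that they hold.
It suffices to show that the vertex set of~$C$ is closed.
Indeed, the complex that it induces is then contractible by Proposition~\ref{prop:closed}, so it contains a $2$-face, whose boundary must be~$C$.

Suppose on the contrary that~$C$ contains a half-turn of a $2$-face~$F$, but does not bound~$F$.
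By Remark~\ref{rem:halfTurn}, $F$ has at least~$\ell$ vertices.
Some subpath of~$C$ has its endpoints in~$F$ and a nonempty interior outside~$F$.
Its endpoints are not adjacent as~$C$ is induced, so it has at least three edges by Lemma~\ref{lem:commonNeighbor}.
Hence either~$F$ is a hexagon and~$\ell = 6$, or~$F$ is a pentagon, $\ell = 5$, and the half-turn has two edges.
In both cases, $C$ consists of the half-turn, going from~$p$ to~$q$ say, and of a path~$p, p_1, p_2, q$ with~$p_1, p_2 \notin F$.
Let~$s_1, s_2, s_3$ be the steps of the latter path.

Rename the elements so that the half-turn is~$123, 213, 231, 321$.
The letters~$z,z'$ will denote elements outside~$\{1,2,3\}$.
Up to exchanging~$p$ with~$q$ and~$1$ with~$3$, we have~$3 \lessdot 2 \lessdot 1$ at~$q$, the half-turn ends with the step~$2 \to 3$, and one of the following holds.
\begin{enumerate}[(A)]
\item We have~$1 \lessdot 2 \lessdot 3$ at~$p$, and the half-turn starts with~$1 \to 2$. This case is invariant under the above exchange.
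\item We have~$1 \lessdot 3$ and~$2 \lessdot 3$ at~$p$, and the half-turn consists of~$1 \to 3$ and~$2 \to 3$.
\end{enumerate}
Besides~(T1), (T2) and~(T3), we use three facts.
\begin{itemize}
\item[(F1)] Both~$s_1$ and~$s_3$ involve an element outside~$\{1,2,3\}$. Among~$s_1, s_2, s_3$, such an element occurs as a head if and only if it occurs as a tail. Moreover, $1$ occurs as a tail and~$3$ as a head, and in Case~(B), $2$ also occurs as a tail. This follows from~$p_1, p_2 \notin F$ and from the signs of the coordinates of~$q-p$.
\item[(F2)] All disjoint corners of~$C$ are crossing. This follows from Lemma~\ref{lem:corners}, as~$\ell \ge 5$.
\item[(F3)] If~$C$ has a V-corner~$a \lessdot b$, $a \lessdot c$ at some vertex, then~$\ell = 5$, and~$a \lessdot c$ still holds after the step~$a \to b$ from this vertex. Indeed, the $2$-face containing this corner must be a pentagon, so its next corner is the chain~$b \lessdot a \lessdot c$.
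\end{itemize}

\step{The tail of~$s_3$ is not~$1$.}
Otherwise, $C$ has a corner~$z \lessdot 1$, $3 \lessdot 2$ at~$q$.
By~(F2), $z \prec 2 \prec 1$ at~$q$, contradicting~$z \lessdot 1$.

\step{The tail of~$s_1$ is not~$1$.}
Suppose that~$s_1$ is~$1 \to z$.
By~(F3), $\ell = 5$ and~$1 \lessdot z$ at the middle vertex of the half-turn.
As~$1$ is above its last step, we get~$3 \prec 2 \prec 1 \prec z$ at~$q$.
If~$s_3$ were a step~$z \to y$, we would have~$y \lessdot z$ at~$q$, so~$y \notin \{2,3\}$, and~(F2) would give~$y \prec 2 \prec z$, which is absurd.
Hence~$z$ is the tail of~$s_2$.

In Case~(B), (F1) now forces~$s_3$ to be~$2 \to z$, contradicting~$2 \prec_q z$.
In Case~(A), we have~$z \lessdot 1 \lessdot 2 \prec 3$ at~$p_1$ by~(F3) and~(T2).
As~$p_2 \ne p$, the step~$s_2$ is thus of the form~$z \to z'$, and~$s_3$ is~$z' \to 3$ by~(F1).
But~$1$ is above~$s_2$, so~$z' \prec 1 \prec 3$ at~$p_2$, contradicting~$z' \lessdot 3$.

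\medskip
Therefore the tail of~$s_2$ is~$1$. We now finish the two cases separately.

\step{Case~(A).}
By symmetry, $3$ is not the head of~$s_1$ or~$s_3$.
So~$s_2$ is~$1 \to 3$, and~$1 \lessdot 3$ at~$p_1$.
By~(F2), $s_1$ is not of the form~$3 \to z$.
Each of the following options gives~$1 \prec 2 \prec 3$ at~$p_1$, which is impossible.
\begin{itemize}
\item If~$s_1$ is~$z \to 1$, then~$2$ is above~$s_1$, and we apply~(T1) and~(T2).
\item If~$s_1$ is~$z \to 2$, then~$1 \prec 2$ at~$p_1$ by~(T3), and~$2 \prec 3$ at~$p_1$ by~(T1).
\item If~$s_1$ is~$z \to z'$, then~$1 \prec z'$ and~$z \prec 2$ at~$p$ by~(F2), and~$1 \not\prec z$ since~$1 \lessdot 2$. Hence~$1 \prec z' \prec 2 \prec 3$ at~$p_1$ by~(T3), (T1) and~(T2).
\end{itemize}
Thus~$s_1$ is~$2 \to z$.
By symmetry and~(F1), $s_3$ is~$z \to 2$.
The corner~$z \lessdot 2$, $1 \lessdot 3$ at~$p_1$ is crossing, so~$z \prec 3$ and~$1 \prec 2$, and consequently~$z \not\prec 1$, at~$p_1$.
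By~(T3) and~(T1), we get~$z \prec 3 \prec 2$ at~$p_2$, contradicting~$z \lessdot 2$.

\step{Case~(B).}
By~(F1), $2$ is the tail of~$s_1$ or of~$s_3$.

Suppose that~$s_1$ is~$2 \to z$, so that~$z$ is the tail of~$s_3$.
By~(F2), $1 \prec_p z$.
At~$p_1$, we thus have~$1 \prec z$ by~(T3), $z \prec 3$ by~(T1), and~$z \lessdot 2$.
So the head of~$s_2$ is neither~$2$ nor~$3$, and~(F1) shows that~$s_2$ is~$1 \to z$ and~$s_3$ is~$z \to 3$.
Applying~(F3) to the corner~$3 \lessdot z$, $3 \lessdot 2$ at~$q$, we get~$3 \lessdot 2$ at~$p_2$.
As~$3$ is above the step~$z \to 1$ from~$p_2$ to~$p_1$, we obtain~$z \prec 3 \prec 2$ at~$p_1$, contradicting~$z \lessdot 2$.

Suppose finally that~$s_3$ is~$2 \to z$, so that~$z$ is the tail of~$s_1$, and~$z \lessdot 2$ at~$q$.
Walking back along the half-turn, the relation~$z \prec 2$ survives the step~$3 \to 2$ by~(T3), and the step~$3 \to 1$ by~(T2).
Thus~$z \prec 2 \prec 3$ at~$p$, and the head of~$s_1$ is not~$3$.
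By~(F1), $s_2$ is~$1 \to 3$ and the head of~$s_1$ is~$1$ or~$2$.
It is not~$2$ by~(F2), since~$1 \not\prec_p 2$.
So~$s_1$ is~$z \to 1$.
As~$2$ is above this step, $1 \prec 2 \prec 3$ at~$p_1$, contradicting~$1 \lessdot 3$.
\end{proof}

\subsection{Higher dimensional faces}
\label{subsec:higherFaces}

The remaining faces are now recognized one dimension at a time.

\begin{proposition}
\label{prop:higherFaces}
Let~$k \ge 3$.
A set~$Z$ of vertices of~$P$ is the vertex set of a $k$-face if and only if
\begin{enumerate}[(i)]
\item every $2$-face having a corner in~$Z$ belongs to~$\c{K}(Z)$, and
\item the faces of~$\c{K}(Z)$ of dimension less than~$k$ form a $(k-1)$-sphere.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are clearly necessary.
Conversely, $Z$ is closed by~(i) and Remark~\ref{rem:halfTurn}, and connected by~(ii).
Hence~$\c{K}(Z)$ is contractible by Proposition~\ref{prop:closed}.
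It thus differs from its $(k-1)$-skeleton, so it contains a $k$-face~$F$.
The boundary of~$F$ is a $(k-1)$-sphere inside the $(k-1)$-sphere of~(ii).
These two spheres coincide, so~$Z$ is the vertex set of~$F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Identify faces with their vertex sets.
By Proposition~\ref{prop:twoFaces} and induction on~$\ell$, a graph isomorphism induces a bijection on the $2$-faces with~$\ell$ vertices.
By Proposition~\ref{prop:higherFaces} and induction on~$k$, it induces a bijection on the $k$-faces for all~$k$.
The last sentence follows from Proposition~\ref{prop:examples}.
\end{proof}

\subsection{Deformed permutahedra with the skeleton of a cube}
\label{subsec:cubes}

We now see what can go wrong without uprightness.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let~$r := k+1$.
We work in~$\R^{4r}$ with coordinates~$x_j, x'_j$ for~$j \in [2r]$, the indices being read modulo~$2r$.
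Let~$\eta_j := 1$ for~$j \le r$ and~$\eta_j := -1$ for~$j > r$.
Define
\[
g_j := x_j - x'_j,
\qquad
h_j := \frac{x_j + x'_j + \eta_j |g_j|}{2} - \frac{x_{j+1} + x'_{j+1} - \eta_{j+1} |g_{j+1}|}{2},
\qquad
f := \sum_j \big( 2|g_j| + |h_j| \big).
\]
Each of the two fractions is the minimum or the maximum of two coordinates.
Hence~$f$ is linear on each cone of the braid fan.

For~$\varepsilon \in \{\pm 1\}^{2r}$, the function~$\sum_j (2|g_j| + \varepsilon_j h_j)$ is the sum of a linear form and of terms~$c_j |g_j|$ with~$c_j \ge 1$.
For~$\delta \in \{\pm 1\}^{2r}$, replacing each~$|g_j|$ by~$\delta_j g_j$ thus gives a linear form~$f_{\delta,\varepsilon} \le f$.
Equality holds at~$\b{x}$ if and only if~$\delta_j g_j(\b{x}) \ge 0$ and~$\varepsilon_j h_j(\b{x}) \ge 0$ for all~$j$.
Therefore~$f$ is the support function of the convex hull~$P$ of the forms~$f_{\delta,\varepsilon}$.
This is a deformed permutahedron in~$\R^{4r}$, so~$\dim P < 4r$.
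Moreover, the indices~$(\delta,\varepsilon)$ lying on the face maximizing~$\b{x}$ form a face of the cube~$\{\pm 1\}^{4r}$, namely the one given by the signs of the~$g_j(\b{x})$ and~$h_j(\b{x})$.

The values of the~$g_j$ and~$h_j$ can be prescribed freely, subject to the single relation
\[
\sum_j h_j = \sum_{j \le r} |g_j| - \sum_{j > r} |g_j|.
\]
If a sign vector has at most~$k$ zeros, then both sums on the right have a nonzero term, so that we can choose magnitudes satisfying this relation.
Hence all faces of the cube of dimension at most~$k$ are faces of~$P$, with the same face lattice and thus the same dimension.
Any other face of~$P$ strictly contains one of these $k$-faces, so it has dimension larger than~$k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Intervals of hypergraphic posets}
\label{sec:intervals}

We first prove Theorem~\ref{thm:main3} (Sections~\ref{subsec:tropical} and~\ref{subsec:homotopy}), and then the three parts of Corollary~\ref{coro:main4} (Sections~\ref{subsec:Hasse}, \ref{subsec:building} and~\ref{subsec:universality}).
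We use Quillen's fiber lemma~\cite[Thm.~10.5]{Bjorner95}: an order-preserving map of finite posets is a homotopy equivalence if the preimage of each principal lower set is contractible.

\subsection{Tropical segments}
\label{subsec:tropical}

The face~$F = F_\b{x}$ of~$\simplex_\HH$ is~$\sum_{H} \simplex_{F(H)}$, where~$F(H)$ is the set of elements of~$H$ at which~$\b{x}$ is minimal.
We have~$F \subseteq G$ if and only if~$F(H) \subseteq G(H)$ for all~$H \in \HH$.
Perturbing~$\b{x}$ by small multiples of~$(1, \dots, n)$ shows that~$H \mapsto \min F(H)$ and~$H \mapsto \max F(H)$ are vertices of~$F$.
These are~$\min F$ and~$\max F$.

Our homotopies follow the tropical segments of Develin and Sturmfels~\cite{DevelinSturmfels}.
Given a reference vector~$\b{w}$, define~$\b{x}^t$ for~$t \in \R$ by~$x^t_i := \min(x_i, w_i + t)$, and let~$d_H(\b{x}) := \min_{h \in H} x_h - \min_{h \in H} w_h$.
Then~$\b{x}^t = \b{x}$ for~$t \ge \max_i (x_i - w_i)$, and
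\begin{equation}
\label{eq:tropical}
F_{\b{x}^t}(H) =
\begin{cases}
F_\b{x}(H) & \text{if } t > d_H(\b{x}), \\
F_\b{x}(H) \cup F_\b{w}(H) & \text{if } t = d_H(\b{x}), \\
F_\b{w}(H) & \text{if } t < d_H(\b{x}).
\end{cases}
\end{equation}

For~$S < T$ in~$\ASour(\HH)$, we set
\[
\c{L}(S,T) := \set{F}{S = \min F < \max F \le T}
\qquad\text{and}\qquad
\c{M} := \set{H \in \HH}{S(H) \ne T(H)}.
\]
Note that~$F(H) = \{S(H)\}$ for any~$H \notin \c{M}$ and any face~$F$ with all vertices in~$[S,T]$.

\begin{lemma}
\label{lem:link}
The poset~$\c{L} := \c{L}(S,T)$ is contractible.
\end{lemma}

\begin{proof}
The nonempty set~$Y := X(\c{L} \cup \{S\})$ is convex.
Indeed, it is defined by the inequalities~$x_{S(H)} \le x_h$ for~$h \in H \in \HH$, which are required to be strict unless~$S(H) \le h \le T(H)$.
Choose~$\b{w}$ with~$F_\b{w} = T$, and let~$t(\b{x}) := \max_{H \in \c{M}} d_H(\b{x})$.
By~\eqref{eq:tropical}, the continuous map~$\b{x} \mapsto \b{x}^{t(\b{x})}$ sends~$Y$ to~$X(\c{L})$.
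Moreover, if~$\b{x} \in X(\c{L})$, then~$\b{x}^t \in X(\c{L})$ for all~$t \ge t(\b{x})$.
The identity of~$X(\c{L})$ is thus homotopic to a map which factors through~$Y$.
We conclude by Lemma~\ref{lem:dictionary}.
\end{proof}

\begin{remark}
\label{rem:Gelinas}
In particular, $\c{L}(S,T)$ is nonempty, so it contains an edge.
Hence all cover relations of~$\ASour(\HH)$ are edges of~$\simplex_\HH$, which recovers the theorem of~\cite{Gelinas}.
\end{remark}

\subsection{Homotopy type of an interval}
\label{subsec:homotopy}

We fix~$S < T$, and abbreviate~$\c{L} := \c{L}(S,T)$, $\Phi := \Phi(S,T)$ and~$\c{L}' := \c{L} \ssm \Phi$.

\begin{lemma}
\label{lem:Quillen}
The open interval~$(S,T)$ is homotopy equivalent to~$\c{L}'$.
\end{lemma}

\begin{proof}
The map~$F \mapsto \max F$ from~$\c{L}'$ to~$(S,T)$ is order-preserving.
The preimage of~$(S,U]$ is~$\c{L}(S,U)$, which is contractible by Lemma~\ref{lem:link}.
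\end{proof}

For the next two lemmas, assume that~$\Phi \ne \varnothing$.
The smallest face~$F_0$ containing~$S$ and~$T$ is then the smallest element of~$\Phi$.
Let~$\c{B}$ be the set of faces of~$\c{L}'$ contained in some face of~$\Phi$.

\begin{lemma}
\label{lem:star}
The posets~$\c{L}'$ and~$\c{B}$ are homotopy equivalent.
\end{lemma}

\begin{proof}
Choose now~$\b{w}$ with~$F_\b{w} = F_0$.
For~$\b{x} \in X(\c{L}')$, let~$\tau(\b{x})$ be the minimum of~$d_H(\b{x})$ over the~$H \in \c{M}$ with~$T(H) \notin F_\b{x}(H)$.
By~\eqref{eq:tropical}, the point~$\b{x}^t$ lies in~$X(\c{L}')$ for~$t > \tau(\b{x})$, and in~$X(\Phi)$ for~$t \le \tau(\b{x})$.

Consider~$I(\b{x}) := \set{t}{\b{x}^t \in X(\c{B})}$.
It contains all~$t$ slightly larger than~$\tau(\b{x})$, since then~$F_{\b{x}^t}$ is contained in the face of~$\Phi$ reached at~$\tau(\b{x})$.
Moreover, if~$F_{\b{x}^t} \subseteq G \in \Phi$, then~$F_{\b{x}^s} \subseteq G$ for all~$s \le t$, by~\eqref{eq:tropical} and because~$F_0 \subseteq G$.
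Thus~$I(\b{x})$ is a nonempty interval with infimum~$\tau(\b{x})$, and it is unbounded when~$\b{x} \in X(\c{B})$.

As~$\c{B}$ is a lower set of~$\c{L}$, the space~$X(\c{B})$ is open in~$X(\c{L})$.
So for fixed~$t$, the condition~$t \in I(\b{x})$ is open in~$\b{x}$.
A partition of unity therefore provides a continuous function~$t(\b{x}) \in I(\b{x})$ on~$X(\c{L}')$.
The map~$\b{x} \mapsto \b{x}^{t(\b{x})}$ sends~$X(\c{L}')$ to~$X(\c{B})$.
Increasing~$t$ deforms it to the identity of~$X(\c{L}')$, through maps which preserve~$X(\c{B})$.
Hence the inclusion of~$X(\c{B})$ in~$X(\c{L}')$ is a homotopy equivalence, and we conclude by Lemma~\ref{lem:dictionary}.
\end{proof}

\begin{lemma}
\label{lem:join}
The poset~$\c{B}$ is homotopy equivalent to~$\sphere^{\dim F_0 - 2} * (\Phi \ssm \{F_0\})$.
\end{lemma}

\begin{proof}
Let~$\c{Q}$ consist of~$\Phi \ssm \{F_0\}$ together with the faces~$F$ such that~$\{S\} \subsetneq F \subsetneq F_0$.
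The latter form the boundary of the vertex figure~$F_0/S$, and they lie below all the former.
So~$\c{Q}$ is homeomorphic to the join in the statement.

Send~$F \in \c{B}$ to itself if~$F \subseteq F_0$, and to the smallest face containing~$F \cup F_0$ otherwise.
This is an order-preserving map from~$\c{B}$ to~$\c{Q}$.
If~$G \in \c{Q}$ is contained in~$F_0$, the preimage of~$\c{Q}_{\le G}$ has maximum~$G$.
If~$G \in \Phi \ssm \{F_0\}$, this preimage is the poset of faces of the vertex figure~$G/S$ which do not contain its proper face~$F_0/S$.
Their union is the union of the facets of~$G/S$ that are invisible from a point beyond exactly the facets containing~$F_0/S$.
It is a ball, by central projection from this point.
The fiber lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
If~$\Phi = \varnothing$, then~$(S,T) \simeq \c{L}' = \c{L}$ is contractible by Lemmas~\ref{lem:link} and~\ref{lem:Quillen}.
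Otherwise, combine Lemmas~\ref{lem:Quillen}, \ref{lem:star} and~\ref{lem:join}.
Finally, $\c{L}$ and~$\c{L}'$ are subcomplexes of the vertex figure at~$S$, where~$F$ is a cell of dimension~$\dim F - 1$.
Their reduced Euler characteristics are~$0$ and~$\mu(S,T)$ respectively, which gives the formula for~$\mu$.
\end{proof}

\subsection{Hasse diagrams}
\label{subsec:Hasse}

We next characterize the hypergraphs to which the first part of Corollary~\ref{coro:main4} applies.

\begin{proposition}
\label{prop:Hasse}
The following conditions are equivalent for a hypergraph~$\HH$:
\begin{enumerate}[(i)]
\item the graph of~$\simplex_\HH$ is the Hasse diagram of~$\ASour(\HH)$,
\item for all~$H \in \HH$ and~$a < b < c$ in~$H$, some hyperedge~$H' \subseteq H$ contains~$b$ and exactly one of~$a$ and~$c$,
\item the vertex set of each face~$F$ is the interval~$[\min F, \max F]$.
\end{enumerate}
\end{proposition}

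\begin{proof}
\underline{\textsl{(i) $\Rightarrow$ (ii):}}
Suppose that~$H,a,b,c$ violate~(ii).
Let~$A$ and~$B$ be words listing~$[n] \ssm H$ and~$H \ssm \{a,b,c\}$.
Let~$S,U,T$ be the vertices given by~$AacbB$, $AbacB$ and~$AcabB$.
They only differ on hyperedges contained in~$H$ which contain both~$a$ and~$c$, such as~$H$ itself.
On those, $S$ takes the value~$a$, $U$ takes the value~$a$ or~$b$, and~$T$ takes the value~$c$.
As~$U(H) = b$, we get~$S < U < T$, although~$S$ and~$T$ are adjacent.

\step{(ii) $\Rightarrow$ (iii):}
Suppose that~$U \in [\min F, \max F]$ is not in~$F$.
Choose an inclusion minimal~$H$ such that~$b := U(H) \notin F(H)$.
Then~$a := \min F(H) < b < \max F(H) =: c$.
Take~$H' \subsetneq H$ as in~(ii).
As~$H'$ meets~$F(H)$ and contains~$b$, we have~$F(H') = F(H) \cap H'$ and~$U(H') = b$.
This contradicts the minimality of~$H$.

\step{(iii) $\Rightarrow$ (i):}
Edges are cover relations by~(iii), and the converse is Remark~\ref{rem:Gelinas}.
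\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:main4}\,(1)]
By Proposition~\ref{prop:Hasse}, the only possible element of~$\Phi(S,T)$ is a face with vertex set~$[S,T]$.
Apply Theorem~\ref{thm:main3}.
\end{proof}

\subsection{Building sets}
\label{subsec:building}

A \defn{building set} is a hypergraph containing the singletons and the union of any two intersecting hyperedges.
We need the following lemma, in the spirit of~\cite{EhrenborgHetyei}.

\begin{lemma}
\label{lem:paths}
Consider a family of nonempty directed paths in a rooted forest whose edges point away from the roots.
The simplicial complex~$\Gamma$ of edge sets containing none of these paths is contractible or homotopy equivalent to a sphere.
\end{lemma}

\begin{proof}
We use induction on the number of edges.
If there is none, then~$\Gamma = \sphere^{-1}$.
Otherwise, let~$e$ be an edge pointing to a leaf, and let~$\Gamma'$ be the deletion of~$e$ in~$\Gamma$.
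The paths of the family containing~$e$ are nested.
If there is none, $\Gamma$ is a cone with apex~$e$.
Otherwise, write the shortest one as~$\pi \sqcup \{e\}$.
If~$\pi = \varnothing$, then~$\Gamma = \Gamma'$ and induction applies.
If~$\pi \notin \Gamma'$, then~$\Gamma$ is again a cone.

In the remaining case, $\Gamma$ is the union of the star of~$e$ in~$\Gamma$ and the star of~$\pi$ in~$\Gamma'$.
Both are contractible, and they intersect in~$\partial \pi * \Gamma''$, where~$\Gamma''$ is the link of~$\pi$ in~$\Gamma'$.
Hence~$\Gamma \simeq \sphere^{|\pi|-1} * \Gamma''$.
Induction applies to~$\Gamma''$, in the forest where~$e$ is deleted and~$\pi$ is contracted.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:main4}\,(2)]
By Theorem~\ref{thm:main3}, we can assume that~$\Phi(S,T)$ is nonempty.
For a building set, the vertex posets are rooted forests whose roots are the minimal elements~\cite[Sect.~7]{Postnikov}.
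The poset of blocks of~$F_0$ is a contraction of such a forest, hence a rooted forest too.
The faces containing~$F_0$ thus correspond to the subsets~$E$ of its edges.
Namely, an element~$h \in H$ belongs to~$F_E(H)$ if and only if~$E$ contains the directed path from the block of~$S(H)$ to the block of~$h$.
Therefore~$F_E \in \Phi(S,T)$ if and only if~$E$ contains no such path with~$h < S(H)$ or~$h > T(H)$.
These paths are nonempty since~$F_0 \in \Phi(S,T)$.
We conclude by Lemma~\ref{lem:paths} and Theorem~\ref{thm:main3}.
\end{proof}

\subsection{Universality}
\label{subsec:universality}

When the blocks form a tree which is not rooted, the situation changes completely.
The last step below is the known construction of suspensions as independence complexes of bipartite graphs, see~\cite{NagelReiner}.

\begin{proof}[Proof of Corollary~\ref{coro:main4}\,(3)]
We can assume that~$\Gamma$ has a vertex.
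Let~$J$ be its vertex set and~$(\Gamma_i)_{i \in I}$ its facets.
Take elements~$a_i^\pm$, $c^\pm$ and~$d_j$, ordered so that~$a_i^- < c^- < d_j < c^+ < a_i^+$ for all~$i \in I$ and~$j \in J$.
Let~$\HH$ consist of all triples~$\{a_i^-, c^-, a_i^+\}$ and~$\{c^-, d_j, c^+\}$, and of the pairs~$\{a_i^-, d_j\}$ with~$j \notin \Gamma_i$.
Let~$F_0$ be the face minimizing the vector with value~$0$ on the~$a_i^\pm$, value~$1$ on~$c^\pm$, and value~$2$ on the~$d_j$.
It has dimension~$|I|+1$, and it is the smallest face containing~$S := \min F_0$ and~$T := \max F_0$.

The normal cone of~$F_0$ is given by~$x_{a_i^-} = x_{a_i^+} \le x_{c^-} = x_{c^+} \le x_{d_j}$.
A face containing~$F_0$ is determined by the sets~$I' \subseteq I$ and~$J' \subseteq J$ of inequalities which become equalities.
It lies in~$\Phi(S,T)$ if and only if no pair of~$\HH$ becomes tied, that is, $J' \subseteq \Gamma_i$ for all~$i \in I'$.

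These sets~$I' \sqcup J'$ form a simplicial complex, which is the union of the simplex on~$J$ and of the stars of the vertices in~$I$.
Any intersection of these stars is a cone, so their union is contractible by the nerve theorem~\cite[Thm.~10.6]{Bjorner95}.
This union meets the simplex on~$J$ in~$\Gamma$.
Hence~$\Phi(S,T) \ssm \{F_0\}$ is homotopy equivalent to the suspension of~$\Gamma$.
By Theorem~\ref{thm:main3}, $(S,T)$ is homotopy equivalent to its $(|I|+1)$-fold suspension.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ornamentations}
\label{sec:ornamentations}

We finally prove Corollary~\ref{coro:main5}, after recalling the setting of~\cite{ABGPS}.
Let~$D$ be a directed graph on~$[n]$ which is \defn{increasing}, meaning that~$u < v$ for all its edges~$(u,v)$.
The hyperedges of~$\PP(D)$ are the vertex sets of its directed paths.
An \defn{ornamentation} assigns to each~$v$ a set~$O(v) \ni v$ within which every element has a directed path to~$v$, in such a way that~$O(u) \subseteq O(v)$ whenever~$u \in O(v)$.
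Componentwise inclusion makes the ornamentations a lattice~$\Orn(D)$.
A tree~$D$ is \defn{starred} if it has a directed path, possibly of length zero, from a vertex of indegree at least~$2$ to a vertex of outdegree at least~$2$, and \defn{unstarred} otherwise.

We use two results of~\cite{ABGPS}: the subposet~$\AOrn(D)$ of acyclic ornamentations is isomorphic to~$\ASour(\PP(D))$ \cite[Sect.~3.3]{ABGPS}, and~$\AOrn(D) = \Orn(D)$ when~$D$ is an unstarred tree~\cite[Thm.~1.4]{ABGPS}.

\begin{proposition}
\label{prop:starred}
If~$D$ is a starred tree, then the undirected Hasse diagram of~$\Orn(D)$ is not the graph of an upright deformed permutahedron.
\end{proposition}

\begin{proof}
Suppose that it is the graph of such a polytope~$P$.
It has no triangle, so all its $4$-cycles bound $2$-faces by Proposition~\ref{prop:twoFaces}.
In a lattice, an interval containing three vertices of a $4$-cycle of the Hasse diagram contains the fourth.
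Hence, again by Proposition~\ref{prop:twoFaces}, all pentagonal intervals bound $2$-faces.

Let~$\pi$ be the vertex set of a directed path from~$u$ to~$v$, where~$u$ has two incoming neighbors~$a,b$ and~$v$ has two outgoing neighbors~$d,e$.
For subsets~$A,B,C$ of~$\{a,b\}$ with~$A \subseteq B \cap C$, let~$(A;B,C)$ be the ornamentation with
\[
O(v) = \pi \cup A, \qquad O(d) = \pi \cup B \cup \{d\}, \qquad O(e) = \pi \cup C \cup \{e\},
\]
and singletons elsewhere.
We also allow~$B = \star$, meaning that~$O(d) = \{d\}$ and imposing no condition on~$A$, and similarly~$C = \star$.
These ornamentations form an interval of~$\Orn(D)$, with minimum~$o := (\varnothing; \star, \star)$.

The $16$ ornamentations~$(\varnothing; B, C)$ with~$B, C \subseteq \{a,b\}$ induce the graph of a $4$-cube.
Each corner of a subcube lies in a square of this subcube.
By Proposition~\ref{prop:higherFaces}, the $3$-dimensional subcubes are thus $3$-faces of~$P$.
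They are the only $3$-faces on these $16$ vertices, since any three edges at a vertex lie in one of them.
By Proposition~\ref{prop:higherFaces} again, the $16$ vertices form a $4$-face~$Q$.

Let~$V$ be the affine hull of~$o$, $(a;\star,\star)$, $(b;\star,\star)$, $(\varnothing;\varnothing,\star)$ and~$(\varnothing;\star,\varnothing)$, so that~$\dim V \le 4$.
A $2$-face with three vertices in~$V$ lies in~$V$.
Applying this successively to the pentagon and the two squares
\begin{gather*}
o, \; (a;\star,\star), \; (a;a,\star), \; (\varnothing;a,\star), \; (\varnothing;\varnothing,\star), \\
o, \; (\varnothing;\varnothing,\star), \; (\varnothing;\varnothing,\varnothing), \; (\varnothing;\star,\varnothing), \\
(\varnothing;\varnothing,\star), \; (\varnothing;a,\star), \; (\varnothing;a,\varnothing), \; (\varnothing;\varnothing,\varnothing),
\end{gather*}
we find that~$V$ contains~$(\varnothing;\varnothing,\varnothing)$ and~$(\varnothing;a,\varnothing)$.
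By symmetry, it contains all four neighbors of~$(\varnothing;\varnothing,\varnothing)$ in~$Q$.
Hence~$V$ is the affine hull of~$Q$, and~$o \in P \cap V = Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:main5}]
The hypergraph~$\PP(D)$ satisfies Proposition~\ref{prop:Hasse}\,(ii), taking for~$H'$ the subpath of~$H$ from~$a$ to~$b$.
Part~(1) then follows from Corollary~\ref{coro:main4}\,(1).
In Part~(2), the polytope~$\simplex_{\PP(D)}$ settles the unstarred case by Part~(1), the starred case is Proposition~\ref{prop:starred}, and uniqueness follows from Theorem~\ref{thm:main1}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:starred} does not decide the polytopality conjecture of~\cite{ABGPS}, which allows arbitrary polytopes as well as edges which are not cover relations.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
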